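\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Grp}{\mathbf{Grp}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
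\newtheorem{remark}[theorem]{Remark}

\title{Recognizing groups with operators among semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether the semi-abelian variety generated by a finite algebra is equivalent, as a category, to a variety of groups with operators, or whether it has a conservative exact functor to groups. Both problems remain undecidable for varieties which are action representable, algebraically coherent and have normalizers. In particular, these conditions do not force an underlying group structure. We also prove that no finite set of first-order axioms characterizes the semi-abelian categories having a conservative exact functor to groups, and we answer in the negative a question of Jacqmin and Janelidze on group terms.
\end{abstract}

\maketitle

\section*{Introduction}

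In an abelian category, the sum of two morphisms $f,g\colon A\to B$ is the composite
\[A\longrightarrow A\oplus A\xrightarrow{\;f\oplus g\;} B\oplus B\longrightarrow B.\]
The addition of a module can thus be read off from the category of modules. Conversely, every small abelian category has a conservative exact functor to abelian groups \cite{Lub60}, and even a full exact embedding into a category of modules \cite{Mit64}. A short list of first-order axioms is therefore enough to recognize the categories made of abelian groups with extra structure.

The non-abelian counterparts of module categories are Higgins's varieties of groups with operators, or $\Omega$-groups \cite{Hig56}, which include groups, rings and Lie algebras. Semi-abelian categories \cite{JMT02,BB04} capture their common features. However, they include varieties of loops as well, and Jacqmin's embedding theorems for protomodular categories \cite{Jac20} involve partial operations instead of group laws. Further conditions are used to bring a semi-abelian category closer to groups, notably action representability \cite{BJK05}, the existence of normalizers \cite{Gra14} and algebraic coherence \cite{CGVdL15}. These conditions can impose equations. Coherence fails for the variety of loops. For non-associative algebras over an infinite field it amounts to a weak associative law, while action representability forces the Jacobi identity \cite{GTVV21}.

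A recent example of their use is Duvieusart's study of ternary semi-direct products \cite{Duv26}. For groups, Carrasco and Cegarra \cite{CC91} describe such a product of $A,B,C$ by three actions and a function $C\times B\to A$. Duvieusart replaces these data by morphisms of the ambient category, and shows that the description simplifies when the category is action representable or algebraically coherent. All the concrete categories treated there have a conservative exact functor to groups, which turns their ternary semi-direct products into those of Carrasco and Cegarra. We call a semi-abelian category with such a functor \emph{group-based}. One may ask whether every sufficiently well-behaved semi-abelian category is group-based, and more generally how to recognize groups with operators by categorical means. Jacqmin and Janelidze state one form of this question as an open problem \cite[Section 6.4]{JJ21}: can the existence of group terms in a variety be expressed as a first-order exactness property?

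We show that this recognition problem contains the word problem for groups. With every finite system of triples $\Pi$ we associate a finite loop with operators. The variety $\V_\Pi$ that it generates is action representable, algebraically coherent and has normalizers. It is group-based if and only if $\Pi$ embeds in a group, and it is equivalent to a variety of $\Omega$-groups if and only if $\Pi$ embeds in a finite group (Theorem~\ref{thm:main}). It follows that the three conditions together do not force a group structure, and that both properties are undecidable (Theorem~\ref{thm:undecidable}). For comparison, it is decidable whether a finite algebra has group terms, and whether two given finite algebras are categorically equivalent \cite{BB98}. We then prove that, unlike in the abelian case, no finite set of first-order axioms characterizes the group-based semi-abelian categories (Theorem~\ref{thm:first-order}). The question of Jacqmin and Janelidze has a negative answer for a simple reason, and we also treat a version of it which is invariant under equivalence. We do not consider local algebraic cartesian closedness, the remaining hypothesis used in \cite{Duv26}.

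Several ingredients come from elsewhere. The undecidable problems that we start from are Slofstra's \cite{Slo19,Slo20}, and the passage from word problems to the embedding of partial structures goes back to Evans \cite{Eva53}. Our configurations of commuting elements resemble the partial algebras of Kochen and Specker \cite{KS67}. Changing the underlying set of an algebra without changing the category it generates is an idea from McKenzie's theory of categorical equivalence \cite{McK96}.

The first section fixes the terminology. The second constructs the varieties and describes their finite algebras, and the third proves that they satisfy the three conditions above. In the fourth section we study their functors to groups. The fifth contains the main theorems, and the last one gives some examples.

\section{Semi-abelian categories and groups with operators}

We refer to \cite{BB04} for semi-abelian categories and to \cite{BS81} for universal algebra. A functor is \emph{exact} if it preserves finite limits and regular epimorphisms. Varieties are one-sorted and finitary. A variety generated by a finite algebra is \emph{locally finite}: its finitely generated algebras are finite. The finite algebras are then its finitely presentable objects, and every algebra is the directed union of its finite subalgebras.

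\begin{definition}[\cite{Hig56}]
An \emph{$\Omega$-loop} is a loop $(X,+,0)$, with its two divisions, equipped with a family $\Omega$ of operations which all send $(0,\dots,0)$ to $0$. It is an \emph{$\Omega$-group} if $+$ is associative.
\end{definition}

Every variety of $\Omega$-loops is semi-abelian. A congruence on an $\Omega$-loop is determined by the class of $0$, and these classes are the normal subalgebras. If $X$ is a normal subalgebra and $C$ is any subalgebra, then $X\vee C=X+C$. A pointed variety is term-equivalent to a variety of $\Omega$-groups precisely when it has \emph{group terms}, i.e.\ terms satisfying the axioms of a group.

\begin{definition}
A semi-abelian category is \emph{group-based} if it has a conservative exact functor to $\Grp$.
\end{definition}

Such a functor is faithful, since it preserves equalizers.

\begin{example}
Varieties of $\Omega$-groups are group-based, and so is any semi-abelian category with a fully faithful exact functor to one of them. The dual of the category of pointed sets is group-based through the functor $X\mapsto\Set_*(X,\mathbb{Z}/2)$.
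\end{example}

We write $C\flat B$ for the kernel of $[1,0]\colon C+B\to C$.

\begin{definition}[\cite{BJK05,Gra14,CGVdL15}]
A semi-abelian category
\begin{itemize}
\item is \emph{action representable} if, for each object $A$, the functor sending $B$ to the set of isomorphism classes of split extensions of $B$ with kernel $A$ is representable;
\item \emph{has normalizers} if, for each subobject $X\leq W$, there is a largest subobject $N_W(X)$ of $W$ in which $X$ is normal;
\item is \emph{algebraically coherent} if the canonical morphism $C\flat B+C\flat A\to C\flat(B+A)$ is a regular epimorphism for all $A,B,C$.
\end{itemize}
\end{definition}

In a locally finite variety it suffices to check the last condition for finite $A,B,C$, because coproducts and kernels commute with directed unions.

The link between a category and the group laws it can carry is the following form of the Eckmann--Hilton argument.

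\begin{lemma}\label{lem:EH}
Let $\C$ be a pointed category with finite products, and let $F\colon\C\to\Mon$ be a functor to monoids which preserves finite products. For $x\colon Z\to X$, regard $F(x)$ as an element $\phi(x)$ of the monoid $F(X)^{F(Z)}$. Then $\phi(0)=1$, and every $u\colon Z\times Z\to X$ satisfies
\[\phi(u\circ(1,1))=\phi(u\circ(1,0))\,\phi(u\circ(0,1)).\]
\end{lemma}

\begin{proof}
The functor $F$ preserves the zero object, hence zero morphisms. In $F(Z\times Z)\cong F(Z)\times F(Z)$ we have $(h,h)=(h,1)(1,h)$, and we apply the homomorphism $F(u)$.
\end{proof}

\section{A family of varieties of loops}

\subsection{Configurations}

Our algebras will be obtained by gluing vector spaces over $\FF$. The gluing must be sparse, so that the elements commuting with a given one form a subalgebra.

\begin{definition}
A \emph{configuration} is a finite set $S$ with an element $0$, together with a subset $M_a\ni 0,a$ for each $a\neq0$. Each $M_a$ is equipped with the structure of an $\FF$-vector space with zero $0$, and for distinct non-zero $a,b$ we require:
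\begin{enumerate}[(C1)]
\item if $b\in M_a$, then $M_a\cap M_b$ is the subspace $\{0,a,b,a+b\}$ of $M_a$, and it is also a subspace of $M_b$;
\item if $b\notin M_a$, then $M_a\cap M_b$ has at most two elements.
\end{enumerate}
The sets in (C1) are called \emph{lines}. A non-zero element $a$ is \emph{isolated} if $\dim M_a=1$, and a \emph{hub} if $\dim M_a\geq3$. Two elements $x,y$ \emph{commute} if $x=0$ or $y\in M_x$.
\end{definition}

Commutation is a symmetric relation by (C1). The notation $M_a$ always presupposes $a\neq0$.

\begin{lemma}\label{lem:config}
In a configuration:
\begin{enumerate}[(1)]
\item a set of pairwise commuting elements, at least two of which are non-zero, is contained in a line;
\item two elements $x,y\in M_a$ commute if and only if $x,y,a$ are linearly dependent;
\item two elements which do not commute lie in $M_a$ for at most one $a$, which is then a hub;
\item if $x,y\in M_a$, then the sum $x+y$ does not depend on $a$.
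\end{enumerate}
\end{lemma}

\begin{proof}
If $a,b$ are distinct non-zero elements of a pairwise commuting set, that set is contained in $M_a\cap M_b$, which gives (1). Statement (2) is clear for $x\in\{0,a\}$, and otherwise it follows from $M_a\cap M_x=\{0,a,x,a+x\}$.

If two distinct non-zero elements lie in $M_a\cap M_b$ with $a\neq b$, then this intersection is a line containing $a$. So they commute by (2), and their sum is the remaining element of the line. This gives (4) and the uniqueness in (3). The last assertion of (3) follows from (2).
\end{proof}

The triples $\{x,y,x+y\}$, for distinct non-zero $x,y$ lying in some $M_a$, thus form a partial Steiner triple system. By a theorem of Treash \cite{Tre71}, every finite partial Steiner triple system is contained in a finite Steiner triple system. Hence, after adding isolated elements to $S$, we can extend the partial sum to a \emph{Steiner loop}, i.e.\ to a commutative operation with unit $0$ such that $x+(x+y)=y$. Both divisions of this loop are equal to $+$.

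\begin{definition}
A \emph{complete configuration} is a configuration $S$ with at least two isolated elements, together with a Steiner loop structure extending the sums of the spaces $M_a$ and, for each hub $a$, a hyperplane $T_a$ of $M_a$ not containing $a$. We make $S$ into an $\Omega$-loop by adding the operations
\begin{align*}
\sigma_s(x,y,z)&=\begin{cases}s&\text{if no $M_a$ contains $x$, $y$ and $z$,}\\0&\text{otherwise,}\end{cases}\\
\tau_{a,t}(x,y)&=\begin{cases}t&\text{if $x$ and $y$ lie in $M_a$ and do not commute,}\\0&\text{otherwise,}\end{cases}
\end{align*}
for all $s\in S$, all hubs $a$ and all $t\in T_a$.
\end{definition}

Until the end of Section~\ref{sec:functors}, $S$ is a complete configuration and $\V$ is the variety it generates. We call an algebra \emph{abelian} if it is an $\FF$-vector space on which all $\sigma_s$ and $\tau_{a,t}$ vanish. The abelian algebra $Z$ with two elements is the free algebra of $\V$ on one generator.

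Let $\T$ be the set consisting of $S$ and of all the $T_a$. For $t\in T\in\T$, we put
\[\omega_{T,t}(x,y)=\sigma_t(x,y,0)\ \text{ if }T=S,\qquad \omega_{T,t}(x,y)=\tau_{a,t}(x,y)\ \text{ if }T=T_a.\]
On $S$, this symmetric operation takes only the values $0$ and $t$. Two elements of $S$ commute exactly when all the $\omega_{T,t}$ vanish on them, and we take this as the definition of commutation in any algebra of $\V$. It is preserved by homomorphisms and computed componentwise in products. We write $C_X(Y)$ for the set of elements of $X$ commuting with every element of $Y$.

\begin{lemma}\label{lem:subalgebras}
\begin{enumerate}[(1)]
\item The abelian subalgebras of $S$ are $0$, the sets $\{0,a\}$ and the lines. The other subalgebras are $S$ and, for each hub $a$, the sets $T_a$ and $M_a\cong T_a\times Z$.
\item Each $T\in\T$ is simple, and the only non-zero homomorphism $T\to S$ is the inclusion.
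\item We have $C_S(S)=0$ and $C_S(T_a)=C_S(M_a)=\{0,a\}$ for each hub $a$. In particular $C_T(T)=0$ for all $T\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $M_a$, all $\sigma_s$ vanish, and so do the $\tau_{b,t}$ with $b\neq a$, by Lemma~\ref{lem:config}(3). If $a$ is a hub, then $\tau_{a,t}(x,y)$ lies in $T_a$ and depends only on the classes of $x$ and $y$ modulo $a$. So the listed sets are subalgebras, and $M_a\cong T_a\times\{0,a\}$.

Let $Y$ be a subalgebra. If its elements commute pairwise, Lemma~\ref{lem:config}(1) applies. Otherwise take $x,y\in Y$ which do not commute. If $Y$ is contained in some $M_a$, then $a$ is a hub and $Y$ contains every $\tau_{a,t}(x,y)$, so that $Y$ is $T_a$ or $M_a$. If not, Lemma~\ref{lem:config}(3) gives $z\in Y$ such that no $M_a$ contains $x,y,z$, and then $Y=S$.

(2) For each non-zero $x\in T$ there is $y\in T$ such that
\begin{equation}\label{eq:partner}
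\omega_{T,t}(x,y)=t\quad\text{for all }t\in T.
\end{equation}
Indeed, take any $y\in T_a\setminus\{0,x\}$ if $T=T_a$, and an isolated $y\neq x$ if $T=S$. Since $\omega_{T,t}(0,y)=0$, a normal subalgebra containing $x$ contains every $t$. Thus $T$ is simple. A non-zero homomorphism $f\colon T\to S$ is then injective, and $f(t)=\omega_{T,t}(f(x),f(y))\in\{0,t\}$ shows that $f(t)=t$.

(3) No $M_c$ contains $S$. By Lemma~\ref{lem:config}(3), the only $M_c$ containing $T_a$ is $M_a$.
\end{proof}

\subsection{Finite algebras}

\begin{proposition}\label{prop:finite}
Every finite algebra of $\V$ is isomorphic to a product
\[X=T_1\times\dots\times T_m\times E,\]
with $T_i\in\T$ and $E$ abelian. Moreover:
\begin{enumerate}[(1)]
\item the normal subalgebras of $X$ are the products of some of the $T_i$ with a subspace of $E$; they are direct factors, and every surjection between finite algebras splits;
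\item every homomorphism $X\to S$ has the form $x\mapsto\lambda(x_E)$ or $x\mapsto x_i+\lambda(x_E)$, for a homomorphism $\lambda\colon E\to S$ which in the second case takes its values in $C_S(T_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1) and (2) for such a product. Let $N$ be normal and let $x\in N$ with $x_i\neq0$. Choose $y\in T_i$ as in \eqref{eq:partner} for $x_i$, and regard it as an element of $X$ with all other components zero. The elements $\omega_{T_i,t}(x,y)$ belong to $N$ and exhaust the factor $T_i$. So $N$ contains each $T_i$ on which it has a non-zero projection, and (1) follows.

If $f\colon X\to S$ does not vanish on $T_i$, it restricts to the inclusion on $T_i$. It then sends all other factors into $C_S(T_i)$, which has at most two elements, so it vanishes on the other $T_j$. This proves (2).

A finite algebra is a quotient of a subalgebra $Y$ of some $S^n$. By Lemma~\ref{lem:subalgebras}, $Y$ is a subdirect product of finitely many simple algebras in $\T\cup\{Z\}$. A subdirect product of an algebra $Y'$ and a simple algebra $T$ is either isomorphic to $Y'$ or equal to $Y'\times T$. By induction $Y$ has the required form, and by (1) so do its quotients.
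\end{proof}

In particular every finite algebra $X$ embeds in a power of $S$. Since the $M_a$ are subalgebras, $C_X(Y)$ is a subalgebra of $X$ for every subset $Y$. By symmetry, an element commuting with $Y$ commutes with the subalgebra generated by $Y$.

For any algebra $X$, let $\Spec(X)$ be the set of homomorphisms $p\colon X\to S$ whose image $T_p$ belongs to $\T$. For the product above, $\Spec(X)$ consists of the $m$ projections.

\section{Normalizers, algebraic coherence and action representability}

\subsection{Normalizers}

\begin{lemma}\label{lem:normal}
A subalgebra $X$ of a finite algebra $Y$ is normal if and only if
\begin{enumerate}[(N1)]
\item $p(X)$ is $0$ or $T_p$ for every $p\in\Spec(Y)$, and
\item two elements of $\Spec(Y)$ with the same non-zero restriction to $X$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity follows from Proposition~\ref{prop:finite}(1). Conversely, write $X=X'\times E_X$ and $Y=Y'\times E_Y$, where $X'$ and $Y'$ are products of members of $\T$. Let $J$ be the set of those $p\in\Spec(Y)$ which do not vanish on $X$. They restrict to distinct projections of $X'$. Hence $E_X\leq E_Y$, and $X'$ maps onto $\prod_{p\in J}T_p$. Moreover $X'$ has zero projection on the other factors of $Y'$, and also on $E_Y$, since there is no non-zero homomorphism from a member of $\T$ to $Z$. Thus $X=\prod_{p\in J}T_p\times E_X$, which is normal.
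\end{proof}

\begin{proposition}\label{prop:normalizers}
The variety $\V$ has normalizers. If $W$ is finite, then $N_W(X)=X+C_W(X)$.
\end{proposition}

\begin{proof}
Suppose first that $W$ is finite, and put $C=C_W(X)$ and $Y=X\vee C$. If $X$ is normal in a subalgebra of $W$, then that subalgebra is the product of $X$ with a factor commuting with $X$, so it is contained in $Y$. It remains to prove that $X$ is normal in $Y$.

For $p\in\Spec(Y)$, the subalgebras $p(X)$ and $p(C)$ commute with each other and generate $T_p$. At least one of them is abelian: if $p(C)$ contains two non-commuting elements $c,c'$, then $p(X)\subseteq M_c\cap M_{c'}$ has at most two elements. An abelian one is contained in $C_{T_p}(T_p)=0$. Therefore $p(X)=0$ or $p(C)=0$, which implies (N1) and (N2).

For arbitrary $W$, let $N$ be the set of all $w\in W$ such that $X$ is normal in the subalgebra generated by $X$ and $w$. It contains every subalgebra in which $X$ is normal. If $W_0$ is generated by a finite subset of $N$, each generator lies in $N_{W_0}(X\cap W_0)$, so that $X\cap W_0$ is normal in $W_0$. Passing to the directed union, $X$ is normal in the subalgebra generated by $N$, which is thus its normalizer.
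\end{proof}

\subsection{Algebraic coherence}

\begin{proposition}\label{prop:coherent}
The variety $\V$ is algebraically coherent.
\end{proposition}

\begin{proof}
We claim that subalgebras $X_1,X_2$ of a finite algebra $W$ satisfy
\begin{equation}\label{eq:join}
N_W(X_1)\cap N_W(X_2)\leq N_W(X_1\vee X_2).
\end{equation}
This suffices. Indeed, for finite $A,B,C$, take $W=C+B+A$, $X_1=C\flat B$ and $X_2=C\flat A$. Then $C$ normalizes $X_1\vee X_2$, which is therefore normal in $W$. As it contains $A$ and $B$, it is the whole kernel $C\flat(B+A)$.

To prove the claim, put $X=X_1\vee X_2$, let $b$ normalize $X_1$ and $X_2$, and let $Y$ be generated by $X$ and $b$. We apply Lemma~\ref{lem:normal}. By Proposition~\ref{prop:normalizers}, we can write $b=x_i+c_i$ with $x_i\in X_i$ and $c_i\in C_Y(X_i)$, for $i=1,2$.

Let $p\in\Spec(Y)$. Since $T_p$ is simple and generated by $p(X)$ and $p(b)$, condition (N1) follows if $p(b)$ normalizes $p(X)$. This is clear if $p(X)=S$. If $p(X_1)$ and $p(X_2)$ are abelian, then $p(b)$ commutes with both, hence with $p(X)$. In the remaining case we have $T_a\leq p(X_i)\leq p(X)\leq M_a$ for some $i$ and some hub $a$. Then $p(b)$ lies in $M_a$, where $p(X)$ is normal.

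Suppose now that $p,q\in\Spec(Y)$ have the same non-zero restriction to $X$. By (N1) they have the same image $T=p(X)$. Put
\[d=p(b)+q(b)=\bigl(p(x_i)+p(c_i)\bigr)+\bigl(p(x_i)+q(c_i)\bigr),\]
and note that $p(c_i)$ and $q(c_i)$ lie in $C_S(p(X_i))$. We check that $d$ does too.
\begin{itemize}
\item If $p(X_i)$ is abelian, all four terms lie in the subalgebra $C_S(p(X_i))$.
\item If $p(X_i)=S$, then $p(c_i)=q(c_i)=0$ and $d=0$.
\item If $T_a\leq p(X_i)\leq M_a$, all four terms lie in the vector space $M_a$, and $d=p(c_i)+q(c_i)$.
\end{itemize}
This holds for $i=1,2$, so $d\in C_T(T)=0$. Hence $p(b)=q(b)$ and $p=q$, which is (N2).
\end{proof}

\subsection{Action representability}

\begin{proposition}\label{prop:AR}
The variety $\V$ is action representable.
\end{proposition}

\begin{proof}
The finite subdirectly irreducible algebras of $\V$ are $Z$ and the members of $\T$. By a theorem of Quackenbush \cite{Qua71}, a locally finite variety with only finitely many finite subdirectly irreducible algebras has no infinite one. So, for any algebra $A$, the canonical map
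\[A\longrightarrow\widehat A\times A^{\ab},\qquad\text{where }\widehat A=\prod_{p\in\Spec(A)}T_p\]
and $A^{\ab}$ is the largest abelian quotient of $A$, is injective. We regard it as an inclusion, let $N$ be the normalizer of $A$ in $\widehat A\times A^{\ab}$, and put
\[[A]=\{n\in\widehat A\mid(n,0)\in N\}.\]
We show that $[A]$ represents the split extensions with kernel $A$.

Let $q\colon W\to B$ have kernel $A$ and section $s$. Each $p\in\Spec(A)$ extends uniquely to a homomorphism $\tilde p\colon W\to T_p$. For finite $W$ this follows from Proposition~\ref{prop:finite}. In general, we apply the finite case to the finite subalgebras $W_0$ with $p(A\cap W_0)=T_p$, and glue the extensions by uniqueness.

Similarly, there is a unique $r\colon W\to A^{\ab}$ which extends the quotient map of $A$ and satisfies $rs=0$. It is unique because $A$ and $s(B)$ generate $W$. If $W$ is finite, then $A$ is a direct factor, so the quotient map has some extension $r'$, and we take $r=r'+r'sq$. In general we glue again, over the finite subalgebras of $W$ which are stable under $sq$.

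The homomorphism $((\tilde p)_p,r,q)\colon W\to\widehat A\times A^{\ab}\times B$ is injective, since its kernel is contained in $A$. Its image is the subalgebra $W_\beta$ generated by $A\times 0$ and the elements $(\beta(b),0,b)$, where $\beta=(\tilde ps)_p\colon B\to\widehat A$. Thus $\beta$ determines the split extension up to isomorphism. By uniqueness of the $\tilde p$, the map $\beta$ depends only on the isomorphism class of the extension, and is natural in $B$. Since $A$ is normal in the image of $W$ in $\widehat A\times A^{\ab}$, it takes its values in $[A]$.

Conversely, let $\beta\colon B\to[A]$ be any homomorphism. Then $W_\beta\leq N\times B$, so $A\times0$ is normal in $W_\beta$. The quotient is generated by the elements $(\beta(b),0,b)$, and is therefore identified with $B$ by the last projection. We obtain a split extension with kernel $A$. Its maps $\tilde p$ are the coordinate projections, so it gives back $\beta$.
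\end{proof}

\section{Group-valued functors}\label{sec:functors}

\subsection{Changing the underlying set}

Let $\C$ be the small full subcategory of $\V$ consisting of the products $X=S^I\times X_0$, where $I$ is finite and $X_0$ is a finite product of copies of $Z$ and of the $T_a$. It is equivalent to the category of finite algebras, and so it is semi-abelian. The loop $X_0$ is a vector space. By Proposition~\ref{prop:finite}(2), a homomorphism $X\to S$ is of exactly one of two kinds: it is a projection $\pi_i$ with $i\in I$, or it factors through a linear map from $X_0$ to some $M_a$. Every homomorphism from $X$ to $Z$ or to $T_a$ factors through $X_0$.

For a set $G$ containing $S$, we put
\[F_G(S^I\times X_0)=G^I\times X_0.\]
For $f\colon S^I\times X_0\to S^J\times Y_0$, we define $F_G(f)$ by its components. If the $j$-th component of $f$ is $\pi_i$, then so is that of $F_G(f)$. Each remaining component of $f$, including the one with values in $Y_0$, is a function of the $X_0$-coordinate, and we use the same function for $F_G(f)$.

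This defines a functor $F_G\colon\C\to\Set$, and $F_S$ is the forgetful functor. A map $G\to G'$ which is the identity on $S$ induces a natural transformation $F_G\to F_{G'}$. In particular $X\subseteq F_G(X)$, naturally in $X$.

\begin{lemma}\label{lem:FG}
The functor $F_G$ is exact. If $f\colon X\to Y$ is injective and $u\in F_G(X)$ satisfies $F_G(f)(u)\in Y$, then $u\in X$.
\end{lemma}

\begin{proof}
It clearly preserves finite products, and it preserves surjections because these split. The equalizer of two maps into a product is obtained by equalizing their components one after the other. So it suffices to consider distinct maps $f,g$ from $S^I\times X_0$ to a simple algebra. There are three cases.
\begin{itemize}
\item If both factor through $X_0$, their equalizer is $S^I\times X_1$ for some $X_1\leq X_0$, which has no factor $S$. The equalizer of $F_G(f)$ and $F_G(g)$ is $G^I\times X_1$.
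\item If $f=\pi_i$ and $g=\pi_j$, both equalizers are given by the equation $x_i=x_j$.
\item If $f=\pi_i$ and $g$ factors through $X_0$, the equalizer is $S^{I\setminus\{i\}}\times X_0$, embedded as the graph of $g$. The functor $F_G$ sends it to the graph of $F_G(g)$.
\end{itemize}
Finally, if $f$ is injective, then every projection $\pi_i$ of $X$ occurs as a component of $f$. So each $G$-coordinate of $u$ is a coordinate of $F_G(f)(u)$, and lies in $S$.
\end{proof}

\subsection{Realizations in groups}

\begin{definition}
A \emph{realization} of a configuration $S$ in a group $G$ is an injective map $S\to G$ whose restriction to each $M_a$ is a homomorphism.
\end{definition}

\begin{proposition}\label{prop:sufficient}
If $S$ has a realization in a group $G$, then there is a fully faithful functor from $\V$ to a variety of $\Omega$-groups which preserves finite limits and all colimits. If $G$ is finite, then $\V$ is equivalent to a variety of $\Omega$-groups.
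\end{proposition}

\begin{proof}
We may assume that $G$ contains $S$ and is generated by it. Each $F_G(X)=G^I\times X_0$ is then a group generated by $X$, and each $F_G(f)$ is a homomorphism. Extend $F_G$ by filtered colimits to a functor $F\colon\V\to\Grp$. It preserves finite limits, and $F(X)$ is still generated by its subset $X$.

A retraction of sets $G\to S$ induces a natural retraction $\rho\colon F(X)\to X$. We make $F(X)$ into an $\Omega$-group by adding the unary operation $\rho$ and, for each basic operation $\theta$ of $\V$, the operation $\bar\theta(u_1,\dots,u_k)=\theta(\rho u_1,\dots,\rho u_k)$. Let $\W$ be the variety generated by the $\Omega$-group $F(S)=G$. Every finite algebra embeds in a power of $S$, so $F$ takes its values in $\W$.

For $Y$ in $\W$, the fixed points of $\rho$, with the operations $\bar\theta$, form an algebra $R(Y)$ of $\V$. We have $RF(X)=X$, and we claim that restriction
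\[\Hom_\W(F(X),Y)\longrightarrow\Hom_\V(X,R(Y))\]
is bijective. It is injective since $X$ generates $F(X)$. Suppose that $X$ is free on $n$ generators. Then $F(X)$ is the subalgebra of $G^{S^n}$ generated by the $n$ coordinate functions. If two terms $t,t'$ of $\W$ agree on these functions, then
\[t(\rho u_1,\dots,\rho u_n)=t'(\rho u_1,\dots,\rho u_n)\]
is an identity of $G$, and hence of $Y$. So any $n$ elements of $R(Y)$ determine a homomorphism $F(X)\to Y$, which proves the claim for this $X$. It follows for all $X$, since finite algebras are retracts of finite free ones and $F$ preserves directed unions. Thus $F$ is left adjoint to $R$, with invertible unit. It is therefore fully faithful and preserves colimits.

Suppose now that $G$ is finite, and put $Q=S^{G\setminus S}\times Z$. The element $((g)_{g\in G\setminus S},1)$ of $F_G(Q)$ gives a natural map $\Hom(Q,X)\to F_G(X)$. The homomorphisms $Q\to S$ are the projections, indexed by $G\setminus S$, and the maps factoring through $Z$, indexed by $S$. So this natural map is bijective for $X=S$. It is also bijective for $X=Z$ and $X=T_a$, hence for every $X$ in $\C$. As the finite copowers of $Q$ are finite, $Q$ is a cogroup in $\V$.

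Moreover $Q$ is a retract of a finite free algebra, and it has the free algebra $Z$ as a retract. It is thus a finitely presentable, regular projective, regular generator. By the Morita theory of varieties \cite{ARV11}, $\V$ is equivalent to a variety whose $n$-ary terms are the morphisms from $Q$ to its $n$-th copower. That variety is pointed and has group terms.
\end{proof}

In the other direction, much weaker assumptions suffice.

\begin{proposition}\label{prop:necessary}
If there is a faithful functor $F\colon\C\to\Mon$ preserving finite products, then there are a group $G$ and an injective map $\phi\colon S\to G$ such that $\phi(x+y)=\phi(x)\phi(y)$ whenever $x$ and $y$ commute. If $F(Z)$ and $F(S)$ are finite, then $G$ can be chosen finite.
\end{proposition}

\begin{proof}
Identify $S$ with $\Hom(Z,S)$. Since $F$ is faithful, the map $\phi\colon S\to F(S)^{F(Z)}$ of Lemma~\ref{lem:EH} is injective. If $x$ and $y$ commute, then $(i,j)\mapsto ix+jy$ is a homomorphism $Z\times Z\to S$, so that $\phi(x+y)=\phi(x)\phi(y)$. In particular $\phi(x)^2=1$, and we can take for $G$ the group of units of $F(S)^{F(Z)}$.
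\end{proof}

\section{The recognition problem}

\subsection{Triple systems}

\begin{definition}
A \emph{triple system} $\Pi$ is a finite set $P$ together with a set of three-element subsets of $P$, called triples. An \emph{embedding} of $\Pi$ in a group is an injective map from $P$ to the elements of order $2$ such that $abc=1$ for each triple $\{a,b,c\}$.
\end{definition}

The order of the factors is irrelevant here. A triple system is usually too dense for its triples to be the lines of a configuration. We therefore replace each triple by an icosahedron with one face removed, which imposes the same relation in groups.

For an edge $e$ of the icosahedron, let $D(e)$ be the set of the four vertices of the two faces containing $e$. Exactly one pair of vertices in $D(e)$ is not an edge. This pair determines $e$, since the endpoints of $e$ are the only vertices adjacent to both of its members. Call two distinct edges \emph{neighbours} if they lie on a common face. Then
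\begin{equation}\label{eq:ico}
\text{two distinct edges have at most one common neighbour.}
\end{equation}
Indeed, if $e$ is a neighbour of $x$ and of $y\neq x$, then $x\cup y$ is a subset of $D(e)$ with at least three elements. Either it contains the non-adjacent pair of $D(e)$, or it is a face whose third edge is $e$. In both cases it determines $e$.

\begin{proposition}\label{prop:gadget}
From a triple system $\Pi$ one can compute a complete configuration $S_\Pi\supseteq P$ with the following properties.
\begin{enumerate}[(1)]
\item Every injective map from $S_\Pi$ to a group which sends sums of commuting elements to products restricts to an embedding of $\Pi$.
\item If $\Pi$ embeds in a group $\Gamma$, then $S_\Pi$ has a realization in $\Gamma\times L$ for some finite $\FF$-vector space $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each triple $t$, take an icosahedron $I_t$, and identify the three edges of one of its faces with the elements of $t$. Call this face, its edges and its vertices \emph{outer}, and all others \emph{inner}. The \emph{old points} are the elements of $P$ and the inner edges of all the $I_t$. Two distinct old points are \emph{linked} if they lie on a common inner face.

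The graph of linked points has no cycle of length four. Within one $I_t$, this is \eqref{eq:ico}. A cycle meeting inner faces of several icosahedra contains at least two paths, each joining distinct outer edges within one icosahedron. Two outer edges of $I_t$ are not linked, and by \eqref{eq:ico} their only common neighbour is the third outer edge. So each such path has length at least three.

The vertex sets of even size form a vector space under symmetric difference, and we regard edges as elements of it. For an inner edge $e$, let $M_e$ be the space of even subsets of $D(e)$. For $a\in P$ and a triple $t\ni a$, let $f_{t,a}$ be the inner face of $I_t$ containing $a$. Let $M_a$ be the sum, amalgamated along $\{0,a\}$, of the spaces of even subsets of the faces $f_{t,a}$ for $t\ni a$. If $a$ lies in no triple, this means $M_a=\{0,a\}$.

For an old point $x$, the old points in $M_x$ are $x$ and the points linked to $x$. We call the other non-zero elements of $M_x$ \emph{new points}, and treat the new points of different spaces $M_x$ as distinct. If $y$ is a new point of $M_x$, then so is $x+y$, and we put $M_y=\{0,x,y,x+y\}$.

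The set consisting of $0$ and of all old and new points is a configuration. Indeed, two distinct old points are linked to at most one common point, which gives (C1) and (C2) for them. If one of the two points is a new point $y$ of $M_x$, the axioms hold because $y$ and $x+y$ belong only to $M_x$, $M_y$ and $M_{x+y}$. We add isolated elements and make the remaining choices by a finite search, obtaining the complete configuration $S_\Pi$.

(1) Such a map $\phi$ sends non-zero elements to elements of order $2$, and the three edges of any inner face to elements with product $1$. So the product of the values of $\phi$ along an edge path is unchanged by removing a backtrack or moving across an inner face. The inner faces of $I_t$ form a disc whose boundary is $t=\{a,b,c\}$. Hence $\phi(a)\phi(b)\phi(c)=1$.

(2) Regard $P$ as a subset of $\Gamma$. Let $L$ have as a basis the inner vertices of all the $I_t$ and the added isolated elements. We send each added element $z$ to $(1,z)$.

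For $t=\{a,b,c\}$, the set $K_t=\{1,a,b,c\}$ is an abelian subgroup of $\Gamma$. We define a map $h$ from the vertices of $I_t$ to $K_t\times L$ as follows.
\begin{itemize}
\item The outer vertex opposite to the outer edge $x\in t$ is sent to $(x,0)$.
\item The three faces $f_{t,x}$ have distinct inner vertices $w_{t,x}$. We choose an endpoint $v$ of the edge $x$, and put $h(w_{t,x})=h(v)\cdot(1,w_{t,x})$.
\item Any other inner vertex $w$ is sent to $(1,w)$.
\end{itemize}
Taking products gives a homomorphism from the even vertex sets of $I_t$ to $K_t\times L$. It sends each outer edge $x$ to $(x,0)$. It is injective, since its $L$-component records the inner vertices. This defines the realization on $M_e$ for each inner edge $e$.

For $a\in P$, the edges of $f_{t,a}$ are sent to $(a,0)$, $(1,w_{t,a})$ and $(a,w_{t,a})$. As $t$ varies these elements commute, so they define an injective homomorphism $M_a\to\{1,a\}\times L$. The resulting map $S_\Pi\to\Gamma\times L$ is a homomorphism on every $M_x$.

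It remains to see that it is injective. Apart from the added elements, we distinguish three kinds of elements by their $L$-components. Those with zero component are $0$ and the points of $P$. Those whose component involves the vertices of exactly one $I_t$ are distinct even vertex sets of $I_t$, because $D(e)$ and its non-adjacent pair each determine $e$. The others are new points of some $M_a$ with $a\in P$, and the vertices $w_{t,a}$ in their component determine $a$. So the map is injective on each kind, and hence on $S_\Pi$.
\end{proof}

Let $\V_\Pi$ be the variety generated by $S_\Pi$, and let $\C_\Pi$ be its category of finite algebras, in the form chosen in Section~\ref{sec:functors}.

\begin{theorem}\label{thm:main}
For every triple system $\Pi$, the variety of $\Omega$-loops $\V_\Pi$ is action representable, algebraically coherent and has normalizers. The following conditions are equivalent:
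\begin{enumerate}[(1)]
\item $\Pi$ embeds in a group;
\item there is a fully faithful functor from $\V_\Pi$ to a variety of $\Omega$-groups which preserves finite limits and all colimits;
\item $\V_\Pi$ is group-based;
\item $\C_\Pi$ is group-based;
\item there is a faithful functor $\C_\Pi\to\Mon$ which preserves finite products.
\end{enumerate}
Moreover, $\V_\Pi$ is equivalent to a variety of $\Omega$-groups if and only if $\Pi$ embeds in a finite group.
\end{theorem}

\begin{proof}
The first assertion combines Propositions~\ref{prop:normalizers}, \ref{prop:coherent} and~\ref{prop:AR}. The implication $(1)\Rightarrow(2)$ follows from Propositions~\ref{prop:gadget}(2) and~\ref{prop:sufficient}, and $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ are immediate. Propositions~\ref{prop:necessary} and~\ref{prop:gadget}(1) give $(5)\Rightarrow(1)$.

If $\Pi$ embeds in a finite group, then $S_\Pi$ has a realization in a finite group, and Proposition~\ref{prop:sufficient} applies. Conversely, an equivalence between $\V_\Pi$ and a variety of $\Omega$-groups gives a faithful functor $F\colon\V_\Pi\to\Grp$ preserving products. Its underlying set functor is represented by a finitely presentable algebra, which is finite. So $F(Z)$ and $F(S_\Pi)$ are finite, and $\Pi$ embeds in a finite group by Propositions~\ref{prop:necessary} and~\ref{prop:gadget}(1).
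\end{proof}

\subsection{Undecidability}

Consider a finite system of linear equations $\sum_{j\in V_i}x_j=b_i$ over $\FF$, in which every variable occurs. Its \emph{solution group} $\Gamma$ is generated by the $x_j$ and a central element $J$, all of square $1$. The other relations say that, for each $i$, the $x_j$ with $j\in V_i$ commute and have product $J^{b_i}$.

\begin{theorem}[Slofstra \cite{Slo20,Slo19}]\label{thm:slofstra}
No algorithm decides, given such a system, whether $J\neq1$ in $\Gamma$. No algorithm decides whether $J$ has a non-trivial image in some finite quotient of $\Gamma$.
\end{theorem}

In those papers the two statements are phrased in terms of perfect strategies for an associated game. As recalled there (see also \cite{CLS17}), a perfect commuting-operator strategy exists exactly when $J\neq1$, and a finite-dimensional one exactly when $J$ is non-trivial in some finite-dimensional unitary representation. The latter is equivalent to the condition on finite quotients, because finitely generated linear groups are residually finite.

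\begin{theorem}\label{thm:undecidable}
No algorithm decides, given a finite $\Omega$-loop with finitely many operations, whether the variety it generates is group-based. No algorithm decides whether this variety is equivalent to a variety of $\Omega$-groups. Both statements remain true when the variety is known to be action representable and algebraically coherent and to have normalizers.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that it is undecidable whether a triple system embeds in a group, and whether it embeds in a finite group.

Given a linear system, let $H_i$ be the finite elementary abelian $2$-group generated by $J$ and the $x_j$ with $j\in V_i$, subject to $\prod_{j\in V_i}x_j=J^{b_i}$. A homomorphism $\Gamma\to G$ is the same as a family of homomorphisms $H_i\to G$ which agree on common generators. Call an equivalence relation $\theta$ on the disjoint union of the $H_i$ \emph{admissible} if
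\begin{itemize}
\item it identifies all copies of $1$, all copies of $J$ and all copies of each $x_j$, but does not identify $J$ with $1$;
\item whenever $xyz=1$ in some $H_i$, either the classes of $x,y,z$ are distinct and different from the class of $1$, or one of them is the class of $1$ and the other two are equal.
\end{itemize}
The classes other than that of $1$, with the triples given by the first alternative, form a triple system $\Pi_\theta$.

An embedding of $\Pi_\theta$ in $G$ induces a homomorphism $\Gamma\to G$ which does not kill $J$. Conversely, such a homomorphism defines an admissible $\theta$, by equality of images, and an embedding of $\Pi_\theta$ in $G$. The finitely many $\Pi_\theta$ can be listed. An algorithm for either embedding problem would thus contradict Theorem~\ref{thm:slofstra}.
\end{proof}

\subsection{First-order axioms}

We regard small categories as structures for the usual first-order language of objects and morphisms. Finite limits, regular epimorphisms and the axioms of semi-abelian categories are all expressible in this language.

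\begin{theorem}\label{thm:first-order}
Let $\Phi$ be a first-order sentence which holds in every small group-based semi-abelian category. Then there is a triple system $\Pi$ such that $\C_\Pi$ satisfies $\Phi$ and is not group-based. In particular, no finite set of first-order axioms characterizes the group-based categories among small semi-abelian categories.
\end{theorem}

\begin{proof}
For a configuration $S$ and $r\geq1$, consider the non-empty words of length at most $r$ in the alphabet $S$. Let $G_r$ be their quotient by the equivalence relation generated, within this finite set, by replacing two adjacent letters $x,y$ lying in a common $M_a$ by the letter $x+y$. Thus $G_1=S$, and there are canonical maps $G_r\to G_{r+1}$. Say that $S$ is \emph{$r$-realizable} if $S\to G_r$ is injective. This is decidable, and implies $r'$-realizability for $r'\leq r$.

The colimit of the $G_r$ is the group presented by the partial sum of $S$. So $S$ has a realization if and only if it is $r$-realizable for all $r$. By Proposition~\ref{prop:gadget}, $S_\Pi$ has a realization if and only if $\Pi$ embeds in a group, and we have seen that this is undecidable. Hence, for each $n$, there is a triple system $\Pi_n$ which embeds in no group, although $S_{\Pi_n}$ is $n$-realizable. None of the categories $\C_n=\C_{\Pi_n}$ is group-based. Let $\C_\infty$ be their ultraproduct for a non-principal ultrafilter $\U$. It is semi-abelian, and by \L o\'s's theorem it suffices to prove that it is group-based.

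For $r\leq n$, let $F_{n,r}\colon\C_n\to\Set$ be the exact functor of Lemma~\ref{lem:FG} for the set $G_r$ associated with $S_{\Pi_n}$. For an object $X=(X_n)_n$ of $\C_\infty$, put
\[F_r(X)=\prod_n F_{n,r}(X_n)\Big/\U,\qquad F(X)=\varinjlim_r F_r(X).\]
Ultraproducts and filtered colimits of sets preserve finite limits and surjections, so $F$ is exact.

Concatenation of words gives maps $G_r\times G_r\to G_{2r}$, and reversal gives maps $G_r\to G_r$. On the factors of type $X_0$, we use addition and the identity map respectively. For $2r\leq n$ we obtain maps
\[F_{n,r}\times F_{n,r}\to F_{n,2r}\qquad\text{and}\qquad F_{n,r}\to F_{n,r}.\]
They are natural, because a component of a morphism which is not a projection is linear with values in some $M_a$. Concatenation is associative, the letter $0$ is a unit for it, and a word of $G_r$ followed by its reverse equals $0$ in $G_{2r}$. So these maps make $F$ into an exact functor to $\Grp$.

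Finally, suppose that $F(f)$ is bijective for some $f\colon X\to Y$. The maps $F_1\to F_r$ are injective, so $F_1\to F$ is injective, and hence so is $F_1(f)$. Thus $f_n$ is injective for almost all $n$. Each $y\in F_1(Y)$ is equal to $F_r(f)(u)$ for some $r$ and some $u\in F_r(X)$, and Lemma~\ref{lem:FG} shows that $u\in F_1(X)$. So $F_1(f)$ is bijective. Therefore $f_n$ is bijective for almost all $n$, and $f$ is an isomorphism.
\end{proof}

\begin{remark}
Small group-based semi-abelian categories are closed under ultraproducts, since one can take the ultraproduct of the functors. They are also closed under ultraroots, since the diagonal functor into an ultrapower is exact and conservative. By the Keisler--Shelah theorem, they can thus be characterized by an infinite set of first-order axioms.
\end{remark}

\section{Some concrete varieties}

\subsection{A variety without group terms}

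Let $S$ be the Steiner loop of order $10$ associated with the affine plane of order $3$, and declare all its non-zero elements isolated. This is a complete configuration, and any injection $S\to\FF^4$ preserving $0$ is a realization. By Proposition~\ref{prop:sufficient}, the variety $\V$ generated by $S$ is equivalent to a variety with group terms.

However, $\V$ itself has no group terms. Their unit would be the only constant $0$, and each subalgebra $\{0,a\}$ would be a subgroup. So $S$ would be a group of exponent $2$ and order $10$, which is impossible. Since exactness properties are invariant under equivalence of categories, the existence of group terms is not expressible by them. This answers the question of \cite[Section 6.4]{JJ21}.

\subsection{An embedding which cannot be replaced by an equivalence}

The previous example suggests asking instead whether exactness properties can express that a variety is \emph{equivalent} to one with group terms. There is a triple system $\Pi$ which embeds in a group but in no finite group. Otherwise, one could decide embeddability by searching in parallel for a finite embedding and for a proof that two points, or a point and $1$, coincide in the group presented by $\Pi$.

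For such a $\Pi$, Theorem~\ref{thm:main} shows that $\V_\Pi$ is not equivalent to a variety of $\Omega$-groups, although it is equivalent to a full subcategory of one, closed under finite limits and colimits. So no family of conditions inherited by such subcategories characterizes the varieties equivalent to varieties of $\Omega$-groups. This covers every condition stating that, for each diagram with prescribed finite limits and colimits, some morphism constructed from it by finite limits and colimits is invertible.

\subsection{A variety which is not group-based}

Let $\Pi$ have four points and the two triples $\{a,b,c\}$ and $\{a,b,c'\}$. In a group these force $c=c'$, so $\V_\Pi$ is not group-based. The obstruction is a single diagram. The $58$ old points give distinct morphisms $Z\to S_\Pi$, related by $38$ sums of commuting pairs, and every functor to monoids preserving finite products identifies two of them.

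Semi-direct products in this variety are nevertheless well behaved. The results of \cite{Duv26} for action representable and algebraically coherent categories all apply. By Proposition~\ref{prop:finite}, every ternary semi-direct product of finite algebras $A,B,C$ is even isomorphic to $A\times B\times C$. Yet no faithful functor preserving finite products allows these objects to be viewed as groups, so an internal description such as that of \cite{Duv26} cannot be replaced by the group-theoretic one.

\end{document}
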